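# Asymptotic trajectories between lower and upper solutions, without periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ureña proved that the minimal periodic solution between ordered lower and upper solutions of a scalar second-order equation is approached from every initial position between it and the lower solution. We strengthen this conclusion, extend it to cooperative systems, and determine what remains true without periodicity. For almost every equation of an ergodic family, all solutions trapped below the minimal entire solution converge to it outside a set of times of density zero. For smooth scalar equations we find the exact exponential rate of a family of solutions covering all initial positions. Quasi-periodic examples show that true convergence can fail when this rate is zero.

## 1. Previous results

The theorem we improve is the following.

**Theorem (Ureña [13, Theorem 3.1]).** *Let $f$ be continuous and $T$-periodic in $t$. Let $\alpha\le\beta$ be $T$-periodic lower and upper solutions of the scalar equation $-\ddot u=f(t,u,\dot u)$. Assume a Nagumo condition, and that $\alpha$ is not a solution. Let $x_{\min}$ be the minimal $T$-periodic solution between $\alpha$ and $\beta$. Then from each position in $[\alpha(0),x_{\min}(0))$ there starts a solution on $[0,\infty)$ that lies between $\alpha$ and $x_{\min}$ and is asymptotic to $x_{\min}$. The same holds on $(-\infty,0]$.*

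This generalized an instability theorem of Dancer and Ortega [4]. To my knowledge it remains the strongest result of its kind that assumes no monotonicity in $u$. Related work goes in three directions.

- For Liénard equations with a monotone nonlinearity, the bounded solutions have been described in detail, for periodic forcing [2] and almost automorphic forcing [3].
- Fonda and Toader [7] and Fonda, Klun and Sfecci [6] extended the existence theory for bounded or periodic solutions to planar systems.
- Ortega and Tarallo [11] showed that an almost periodic equation with ordered constant lower and upper solutions may have no almost periodic solution.

In view of the last result, we replace $x_{\min}$ by the minimal *entire* solution, that is, the minimal solution defined on $\mathbb R$.

## 2. New results

Vectors are ordered componentwise, and $|\cdot|$ is the maximum norm. Consider

$$-\ddot u_i=f_i(t,u,\dot u_i),\qquad i=1,\dots,N, \tag{1}$$

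where each $f_i:\mathbb R\times\mathbb R^N\times\mathbb R\to\mathbb R$ is continuous.

A locally Lipschitz function $a:I\to\mathbb R^N$ is a *lower solution* if
$$-\ddot\chi(t)\le f_i(t,a(t),\dot\chi(t))$$
whenever $\chi$ is $C^2$ and $a_i-\chi$ has a local maximum at an interior point $t$ of $I$. Upper solutions are defined with minima and the reverse inequality. This is the viscosity definition. It includes classical lower solutions and, by Lemma 7, the distributional ones of [13].

We assume the following.

**(H1)** $f_i$ is nondecreasing in $u_j$ for $j\ne i$. This condition is empty when $N=1$.

**(H2)** There are bounded lower and upper solutions $\alpha\le\beta$ on $\mathbb R$.

**(H3)** There is a continuous $\varphi:[0,\infty)\to(0,\infty)$ such that $|f_i(t,u,v)|\le\varphi(|v|)$ for $\alpha(t)\le u\le\beta(t)$, and
$$\int_0^\infty\frac{v\,dv}{\varphi(v)}>D:=\max_i\,(\sup\beta_i-\inf\alpha_i).$$

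For $N=1$ and periodic data, these are Ureña's assumptions.

Write $\|z\|_t=|z(t)|+|\dot z(t)|$. A solution $u$ is *asymptotic* to $x$ if $\|u-x\|_t\to0$. A solution $x$ is *unstable* in the future if there are $\eta>0$ and solutions $u_n$ on intervals $[0,s_n]$ with $\|u_n-x\|_0\to0$ and $\|u_n-x\|_{s_n}\ge\eta$. Sets of solutions carry the $C^1_{\rm loc}$ topology. A *continuum* is a compact connected set.

We state results for the future and for the minimal solution. The substitutions $t\mapsto-t$ and $u\mapsto-u$ give the versions for the past and for the maximal solution.

### Arbitrary time dependence

There is a least entire solution $x$ between $\alpha$ and $\beta$ (Section 3). Put
$$W=\{u:\ u\text{ solves (1) on }[0,\infty),\ \alpha\le u\le x\},\qquad Q=\{\xi:\ \alpha(0)\le\xi\le x(0)\}.$$

**Theorem 1.** *Assume (H1)–(H3).*

*(a) For each $\xi\in Q$ there is a greatest $U_\xi\in W$ with $U_\xi(0)=\xi$. The map $\xi\mapsto U_\xi$ is nondecreasing. In particular, every $U_\xi$ belongs to*
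$$W^*=\{u\in W:\ u\ge U_{\alpha(0)}\}.$$

*(b) $W^*$ contains a continuum that contains $x$ and is mapped onto $Q$ by $u\mapsto u(0)$.*

*(c) If $\limsup_{t\to\infty}|x(t)-\alpha(t)|>0$, then $x$ is unstable in the future.*

### Convergence

Let $(\omega,t)\mapsto\omega t$ be a continuous flow on a compact metric space $\Omega$. Consider the family of data
$$f_i=F_i(\omega t,u,v),\qquad \alpha(t)=A(\omega t),\qquad\beta(t)=B(\omega t),$$
where $F_i,A,B$ are continuous. Assume (H1)–(H3) for all $\omega$, with a single $\varphi$ and with $D=\max_i(\max B_i-\min A_i)$.

Periodic data correspond to $\Omega=\mathbb R/T\mathbb Z$. Almost periodic data with Lipschitz $\alpha,\beta$ give such a family on their hull, since viscosity inequalities survive locally uniform limits. The flow on that hull is minimal and uniquely ergodic.

Indicate dependence on $\omega$ by a subscript, and set
$$X(\omega)=x_\omega(0),\qquad e_\omega(t)=\sup_{u\in W_\omega}\|u-x_\omega\|_t .$$

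**Theorem 2.**

*(a) If $X$ is continuous, then $e_\omega(t)\to0$ as $t\to\infty$, uniformly in $\omega$.*

*(b) Suppose the flow is minimal. Given $\varepsilon,\tau>0$, there is $\Lambda$ such that, for every $\omega$, each interval of length $\Lambda$ in $[0,\infty)$ contains an interval of length $\tau$ on which $e_\omega<\varepsilon$. If some $\alpha_\omega$ is not a solution, then every $x_\omega$ is unstable.*

*In (c) and (d), let $\mu$ be an ergodic invariant probability measure.*

*(c) For $\mu$-almost every $\omega$,*
$$\lim_{t\to\infty}\frac1t\int_0^t e_\omega(s)\,ds=0.$$
*Equivalently, $e_\omega(t)\to0$ outside a set of times of density zero.*

*(d) Either, for almost every $\omega$, all elements of $W^*_\omega$ are asymptotic to $x_\omega$; or, for almost every $\omega$, no element of $W_\omega$ starting strictly below $X(\omega)$ in all components is asymptotic to $x_\omega$.*

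**Corollary 3 (periodic case).** *Assume (H1)–(H3), with $f,\alpha,\beta$ all $T$-periodic. Then $x$ is the minimal $T$-periodic solution $x_{\min}$ between $\alpha$ and $\beta$. All solutions on $[0,\infty)$ between $\alpha$ and $x_{\min}$ are asymptotic to $x_{\min}$, uniformly. They include a monotone family and a continuum through $x_{\min}$, each covering all initial positions in $Q$.*

Indeed, $x(\cdot+T)$ is also the least entire solution, so $x$ is $T$-periodic. Hence $X$ is continuous on $\mathbb R/T\mathbb Z$, and Theorems 1 and 2(a) apply.

Corollary 3 contains Ureña's theorem. Even for $N=1$, it adds convergence of all trapped solutions, uniformity, order and connectedness, with no extra hypothesis.

### The exact rate

Let $N=1$. The variational equation along $x_\omega$ is
$$\mathcal Lz:=\ddot z+p(\omega t)\dot z+q(\omega t)z=0, \tag{2}$$
where $p(\omega)$ and $q(\omega)$ are the values of $F_v$ and $F_u$ at $(\omega,x_\omega(0),\dot x_\omega(0))$.

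**Theorem 4.** *Let $N=1$. Suppose $F_u,F_v$ are continuous, and are $\theta$-Hölder in $(u,v)$ on bounded sets, uniformly in $\omega$, for some $\theta\in(0,1]$. Let $\mu$ be ergodic, and suppose $\alpha_\omega$ is not a solution for a set of $\omega$ of positive measure. Then the two Lyapunov exponents of (2) satisfy*
$$\lambda_-\le0\le\lambda_+,\qquad \lambda_-+\lambda_+=-\int p\,d\mu .$$
*For almost every $\omega$ we have $\alpha_\omega<x_\omega$ and*
$$\lim_{t\to\infty}\frac1t\log\|u-x_\omega\|_t=\lambda_-\qquad\text{for every }u\in W_\omega^*\setminus\{x_\omega\}. \tag{3}$$
*In the version for the past, the limit as $t\to-\infty$ is $\lambda_+$.*

Thus Ureña's conclusion holds for almost every equation, in at least one time direction, unless both exponents vanish. When $\lambda_-<0$, a local stable manifold is what Pesin theory provides [12]. The additional content here is the sign of the exponents and the fact that every position in $Q$ is reached.

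**Corollary 5 (damping).** *Let $c>0$ and $g\in C^2(\mathbb T^d\times\mathbb R)$, and let $\nu\in\mathbb R^d$ have rationally independent components. Suppose $g(\cdot,\alpha)>0\ge g(\cdot,\beta)$ for constants $\alpha<\beta$. Then, for almost every $\omega$ and every $\xi\in[\alpha,x_\omega(0))$, the equation*
$$\ddot u+c\dot u+g(\omega+t\nu,u)=0$$
*has a solution with $u(0)=\xi$, $\alpha\le u\le x_\omega$ on $[0,\infty)$, and $\|u-x_\omega\|_t=O(e^{-c't})$ for all $c'<c$.*

Here (H3) is automatic and $p=c$, so $\lambda_-=-c-\lambda_+\le-c$. No monotonicity, smallness or Diophantine condition is needed.

### Sharpness

**Theorem 6.**

*(a) For each $c\ge0$ there is a $C^\infty$ family of the form in Corollary 5, with $d=2$ and strict lower and upper solutions $-2$ and $2$, having the following properties for almost every $\omega$. The minimal solution is $x_\omega=0$, and no other solution is asymptotic to it in the past. If $c=0$, none is asymptotic to it in the future either.*

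*(b) There is a smooth periodic system with $N=2$, satisfying (H2) with constant $\alpha,\beta$ and satisfying (H3), whose only $T$-periodic solution is stable in both time directions and has no other solution asymptotic to it.*

So the exceptional times in Theorem 2(c) cannot be removed, and Corollary 5 fails for $c=0$ and for the past. Hypothesis (H1) cannot be dropped from Corollary 3.

**Sources of the methods.** Section 3 adapts the standard truncation method [5]. The use of greatest solutions of Dirichlet problems comes from [13], where it is traced to Moser's presentation of Aubry–Mather theory. The approximation in Section 5 is modelled on pullback limits for order-preserving random systems [1]. Section 6 uses the classical principal solutions of disconjugate equations [8, Chapter XI].

## 3. Comparison tools

**Lemma 7.**

*(a) If $a$ is locally Lipschitz and $-\ddot a_i\le f_i(t,a,\dot a_i)$ in distributions for each $i$, then $a$ is a lower solution.*

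*(b) Let $a$ and $b$ be lower solutions on closed intervals $I$ and $J\subset I$, respectively. Suppose $b\le a$ at those endpoints of $J$ that are interior to $I$. Then the function equal to $\max(a,b)$ on $J$ and to $a$ elsewhere is a lower solution on $I$.*

*The dual statements hold for upper solutions.*

*Proof.* (a) We argue as in [13, Appendix]. Let $y=a_i-\chi$ have a local maximum at $t_0$. Near $t_0$ we have $\ddot y\ge-C$ in distributions. So $\dot y$ has one-sided essential limits with $\dot y(t_0-)\le\dot y(t_0+)$. At a maximum, both must vanish.

If $-\ddot\chi(t_0)>f_i(t_0,a(t_0),\dot\chi(t_0))$, continuity now gives $\ddot y\ge\eta>0$ near $t_0$. Then $y$ is strictly convex there, a contradiction.

(b) The glued function $k$ is locally Lipschitz. Let $k_i-\chi$ have an interior local maximum at $t$. If $k_i(t)=a_i(t)$, then $a_i-\chi$ also has a local maximum at $t$, and (H1) gives
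$$-\ddot\chi(t)\le f_i(t,a(t),\dot\chi(t))\le f_i(t,k(t),\dot\chi(t)).$$
Otherwise $t$ is interior to $J$ and $k_i(t)=b_i(t)$, so the same argument applies to $b$. ∎

Fix $0<v_0<K$ with $\int_{v_0}^K v\,dv/\varphi(v)>D$. Put $\ell=1+D/v_0$ and $M=\max_{[0,K]}\varphi$. Call a closed interval, possibly unbounded, *long* if its length is at least $\ell$.

We use **Nagumo's estimate** in the following form. Suppose a scalar $C^2$ function $y$ on a long interval has oscillation at most $D$, and $|\ddot y|\le\varphi(|\dot y|)$ wherever $|\dot y|\le K$. Then $|\dot y|<K$.

To see this, note that $|\dot y|<v_0$ somewhere, by the mean value theorem. If $|\dot y|$ reached $K$, there would be a subinterval on which it passes between $v_0$ and $K$ while staying in $[v_0,K]$. Integrating over it would give
$$\int_{v_0}^K\frac{v\,dv}{\varphi(v)}\le\int|\dot y|\,dt\le D,$$
a contradiction.

For long $I$, let $\mathcal S(I)$ be the set of solutions on $I$ between $\alpha$ and $\beta$. Its elements satisfy
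$$|\dot u|\le K,\qquad|\ddot u|\le M. \tag{4}$$
Hence $\mathcal S(I)$ is compact, by Arzelà–Ascoli.

**Lemma 8.** *Let $a,b$ be lower and upper solutions on a long interval $I$, with $\alpha\le a\le b\le\beta$. Prescribe values between $a$ and $b$ at the finite endpoints of $I$. Then there is a solution between $a$ and $b$ with those values.*

*Suppose also that $I$ is compact and the values depend continuously on $s\in[0,1]$. Then there is a continuum of such solutions containing one for $s=0$ and one for $s=1$.*

*Proof.* First let $I$ be compact. Let $K'\ge K$ be a Lipschitz constant for $a$ and $b$. Let $\pi$ be the projection onto $[-K',K']$, and let $\gamma(t,\cdot)$ be the componentwise projection onto the box $[a(t),b(t)]$. Consider
$$-\ddot u_i=f_i(t,\gamma(t,u),\pi(\dot u_i))+\arctan(\gamma_i(t,u)-u_i). \tag{5}$$
The right side is bounded and continuous. So the Dirichlet problem is a fixed point problem for a continuous map of $C^1(I)$ with relatively compact range. Schauder's theorem gives a solution, and the Leray–Schauder continuation theorem [10] gives the continuum.

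Suppose $a_i-u_i$ has a positive maximum. It is attained at an interior point, where $|\dot u_i|\le K'$. At that point,
$$-\ddot u_i\le f_i(t,a,\dot u_i)\le f_i(t,\gamma(t,u),\pi(\dot u_i)),$$
contradicting (5). Thus $u\ge a$, and likewise $u\le b$. Nagumo's estimate gives $|\dot u|<K$, so $u$ solves (1).

For unbounded $I$, exhaust it by compact intervals and use (4). ∎

By Lemmas 7(b) and 8, any finitely many elements of $\mathcal S(I)$ have a common lower bound in $\mathcal S(I)$. By compactness, $\mathcal S(I)$ has a least element $w_I$. Lemma 8 also shows that:

- $w_I=\alpha$ at the finite endpoints of $I$;
- $w_I$ lies below every upper solution on $I$ between $\alpha$ and $\beta$.

Set $x=w_{\mathbb R}$. For long intervals $I\subset J$, restriction gives $w_I\le w_J\le x$ on $I$. Define
$$\mathcal T(I)=\{u\in\mathcal S(I):u\le x\}.$$

**Lemma 9.** *If $u_n\in\mathcal T(I_n)$ and the intervals $I_n$ eventually contain every compact interval, then $u_n\to x$ in $C^1_{\rm loc}(\mathbb R)$.*

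*Proof.* The sequence is precompact by (4). Every limit point is an entire solution between $\alpha$ and $x$, and hence equals $x$. ∎

## 4. Proof of Theorem 1

**(a)** The set $\{u\in W:u(0)=\xi\}$ is compact, and it is nonempty by Lemma 8. It is directed upward: apply Lemma 8 to the lower solution $\max(u,v)$ and the upper solution $x$. Hence it has a greatest element $U_\xi$.

Lemma 8 also gives, for every lower solution $a$ on $[0,\infty)$,
$$\alpha\le a\le x\ \text{ and }\ a(0)\le\xi\quad\Longrightarrow\quad a\le U_\xi. \tag{6}$$
In particular, $U_\xi$ is nondecreasing in $\xi$.

**(b)** Fix $\xi\in Q$ and $n\ge\ell$. Apply Lemma 8 on $[0,n]$ with $a=U_{\alpha(0)}$, $b=x$, and
$$u(0)=(1-s)x(0)+s\xi,\qquad u(n)=x(n).$$
We obtain a continuum $C_n$. A solution for $s=0$, extended by $x$ outside $[0,n]$, is an entire upper solution by Lemma 7(b). It therefore lies above $w_{\mathbb R}=x$, so it equals $x$. Thus $C_n$ contains $x$ and a solution starting at $\xi$.

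Extend all elements of $C_n$ by $x$ on $[n,\infty)$. The $C_n$ are then continua in the space of $K$-Lipschitz functions between $U_{\alpha(0)}$ and $x$, which is compact and metrizable under locally uniform convergence. A subsequence converges in the Hausdorff metric to a continuum $C$.

By (4), $C\subset W^*$. On $W^*$ the $C_{\rm loc}$ and $C^1_{\rm loc}$ topologies agree, by compactness. Moreover, $C$ contains $x$ and a solution starting at $\xi$. Since $\xi$ was arbitrary, the component of $x$ in $W^*$ has the required property.

**(c)** By Lemma 9, $\|w_{(-\infty,s]}-x\|_0\to0$ as $s\to+\infty$. On the other hand, $w_{(-\infty,s]}(s)=\alpha(s)$. Choose $s_n\to\infty$ with $|x(s_n)-\alpha(s_n)|$ bounded away from zero. ∎

## 5. Proof of Theorem 2

The constants $K,M,\ell$ do not depend on $\omega$. Uniqueness of least elements gives $x_\omega(t)=X(\omega t)$. For integers $L\ge\ell$, put
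$$G_L(\omega)=w_{\omega,[-L,L]}(0),\qquad d_L=|X-G_L|=\max_i(X_i-G_{L,i}).$$
By Lemma 9, $d_L$ decreases pointwise to $0$.

The components of $X$ and $G_L$ are lower semicontinuous. Indeed, if $\omega_n\to\omega$, then the sequence $w_{\omega_n,I}$ is precompact by (4). Its limit points belong to $\mathcal S_\omega(I)$, so they lie above $w_{\omega,I}$. Consequently $d_L$ is Borel, and it is upper semicontinuous at every continuity point of $X$.

Let $u\in W_\omega$, and let $z\ge0$ be a component of $x_\omega-u$. For $t\ge1$ and $0<h\le1$, (4) gives
$$0\le z(t\pm h)\le z(t)\pm h\dot z(t)+Mh^2.$$
If $z(t)>0$, take $h=\sqrt{z(t)/(D+1)}$. If $z(t)=0$, then $\dot z(t)=0$. We obtain
$$\|u-x_\omega\|_t\le C\,|u(t)-x_\omega(t)|^{1/2}\qquad(t\ge1), \tag{7}$$
with $C=C(D,M)$.

For $t\ge L$, the translate $u(t+\cdot)$ restricts to an element of $\mathcal T_{\omega t}([-L,L])$. Hence $G_L(\omega t)\le u(t)\le X(\omega t)$, and so
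$$e_\omega(t)\le C\sqrt{d_L(\omega t)}\qquad(t\ge L). \tag{8}$$

**(a)** The functions $d_L$ are upper semicontinuous and decrease to zero on a compact space. By Dini's theorem they converge uniformly. Apply (8).

**(b)** Semicontinuous functions are continuous on a residual set. So there is $\omega_0$ such that $X$ is continuous at $\omega_0r$ for every rational $r$.

Each $e_\omega$ is Lipschitz with constant $2K+2M$. Choose rationals $r_1,\dots,r_k\in[0,\tau]$ forming an $\varepsilon/(4K+4M)$-net of that interval. Choose $L$ such that
$$C\sqrt{d_L(\omega_0r_j)}<\varepsilon/2\qquad(j=1,\dots,k).$$
By upper semicontinuity, these inequalities persist when $\omega_0$ is replaced by any point of some open neighbourhood $O$. By (8), $e_\omega<\varepsilon$ on $[s,s+\tau]$ whenever $s\ge L$ and $\omega s\in O$.

By minimality, there is $\Lambda_0$ such that every orbit segment of length $\Lambda_0$ meets $O$. Take $\Lambda=L+\Lambda_0+\tau$.

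If some $\alpha_\omega$ is not a solution, then $\{|X-A|>\eta\}$ is nonempty for some $\eta>0$. This set is open, so every orbit visits it at arbitrarily large times. Theorem 1(c) applies.

**(c)** By (8) and Birkhoff's theorem, for almost every $\omega$ and all $L$,
$$\limsup_{t\to\infty}\frac1t\int_0^te_\omega(s)\,ds\le C\int\sqrt{d_L}\,d\mu .$$
The right side tends to zero by dominated convergence. The equivalent formulation is the Koopman–von Neumann lemma.

For (d), and for Theorem 4, we need a lemma that turns a barrier close to $x$ into a bound for all initial positions. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 10.** *Let $\mu$ be ergodic, let $P$ be a Borel set with $\mu(P)>0$, and let $\delta>0$. Suppose that for each $\omega\in P$ there is a lower solution $a_\omega\le x_\omega$ on $[0,\infty)$ with $a_\omega(0)\le X(\omega)-\delta\mathbf1$. Then for almost every $\omega\in\Omega$ there is $s>0$ such that $\omega s\in P$ and*
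$$u(s+t)\ge a_{\omega s}(t)\qquad\text{for all }t\ge0\text{ and }u\in W^*_\omega .$$

*Proof.* For almost every $\omega$, the times $s$ with $\omega s\in P$ have positive density. By (c), those with $e_\omega(s)\ge\delta$ have density zero. Choose $s>0$ with $\omega s\in P$ and $e_\omega(s)<\delta$.

Put $U=U_{\alpha(0)}$ and $a(t)=a_{\omega s}(t-s)$. Then $a(s)\le U(s)$. By Lemma 7(b), the function equal to $U$ on $[0,s]$ and to $\max(U,a)$ on $[s,\infty)$ is a lower solution. It lies between $\alpha_\omega$ and $x_\omega$ and starts at $\alpha_\omega(0)$. By (6), it lies below $U$. Thus $a\le U\le u$ on $[s,\infty)$. ∎

**(d)** Let $P_\delta$ be the set of $\omega$ for which some $u\in W_\omega$ with $u(0)\le X(\omega)-\delta\mathbf1$ is asymptotic to $x_\omega$. It is the projection of a Borel subset of the Polish space $\Omega\times C^1_{\rm loc}[0,\infty)$. Such projections are $\mu$-measurable [9, Theorem 21.10].

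If every $P_{1/n}$ is null, the second alternative holds. Otherwise, apply Lemma 10 to a Borel subset of some $P_{1/n}$ of positive measure, taking the asymptotic solutions as barriers. Together with (7), this gives the first alternative. ∎

## 6. Proof of Theorem 4

**Step 0: preliminary bounds.** For $u\in\mathcal T_\omega(I)$, the difference $z=x_\omega-u\ge0$ solves
$$\ddot z+\tilde p(t)\dot z+\tilde q(t)z=0. \tag{9}$$
Here $\tilde p,\tilde q$ are the averages of $F_v,F_u$ over the segment from $(u,\dot u)$ to $(x_\omega,\dot x_\omega)$. By (4), the coefficients of (2) and (9) are bounded by a single constant $M_1$. A nonzero nonnegative solution of either equation is positive in the interior of its interval, since an interior zero would be double.

If $\alpha_\omega(s)<x_\omega(s)$ for some $s$, apply this observation to $u=w_{[s,\infty)}$ and $u=w_{(-\infty,s]}$. It gives $\alpha_\omega<x_\omega$ everywhere. Hence $\Omega_0=\{A<X\}$ is invariant. It contains every $\omega$ for which $\alpha_\omega$ is not a solution, so it has full measure. We work in $\Omega_0$ from now on.

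Put $R=4(M_1+1)$. If a solution $z$ of (2) or (9) is positive on $(t-1,t+1)$, then
$$|\dot z(t)|\le Rz(t). \tag{10}$$
Indeed, the Riccati equation for $r=\dot z/z$ gives $\dot r\le-r^2/2$ whenever $|r|\ge R$. So $|r(t)|>R$ would force blow-up, forward or backward, within time $2/R<1$.

**Step 1: positive solutions of the variational equation.** For integers $L\ge\ell$, define
$$\Sigma_L(\omega)=\Big\{\frac{\dot z(0)}{z(0)}:\ z=x_\omega-u,\ u\in\mathcal T_\omega([-L,L]),\ u\ne x_\omega\Big\}.$$
These sets lie in $[-R,R]$ and decrease with $L$. They are nonempty, because $w_{[-L,L]}\ne x_\omega$.

Let $\Sigma(\omega)$ be the set of $m$ for which the solution of (2) with initial data $(1,m)$ is positive on $\mathbb R$, or equivalently nonnegative on $\mathbb R$.

If $r_L\in\Sigma_L(\omega)$, then every limit point of $(r_L)$ lies in $\Sigma(\omega)$. Indeed, by Lemma 9 the corresponding coefficients in (9) converge locally uniformly to those of (2). The functions $z/z(0)$ therefore converge, along the subsequence, to a nonnegative entire solution of (2).

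Thus $\Sigma(\omega)$ is nonempty. It is closed and convex, so by (10) it is an interval $[m_-(\omega),m_+(\omega)]\subset[-R,R]$. Moreover,
$$\rho_L:=\inf\Sigma_L\ \text{ is nondecreasing in }L,\qquad\lim_{L\to\infty}\rho_L\ge m_- . \tag{11}$$

We check measurability. The functions $X$ and $\omega\mapsto\dot x_\omega(0)$ are Borel, and hence so are $p$ and $q$. Let $y_1,y_2$ solve (2) with initial data $(1,0)$ and $(0,1)$. By Sturm separation, $y_2$ vanishes only at $0$. Therefore
$$m_-=\sup_{t\in\mathbb Q,\ t>0}\frac{-y_1(t)}{y_2(t)},\qquad m_+=\inf_{t\in\mathbb Q,\ t<0}\frac{-y_1(t)}{y_2(t)},$$
and these are Borel functions.

Each set $\{\rho_L<r\}$ is the projection of a Borel subset of $\Omega\times C^1[-L,L]$, so $\rho_L$ is $\mu$-measurable. Lowering $\rho_L$ to $-R$ on a null set, we may take it to be Borel. It remains a lower bound for $\Sigma_L$ everywhere, and (11) holds almost everywhere.

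**Step 2: identification of the exponents.** Logarithmic derivatives of nonproportional positive solutions of (2) never meet. Hence the extremal ones at time $0$ are extremal at all times. This means that $t\mapsto m_\pm(\omega t)$ solve
$$\dot m+m^2+pm+q=0, \tag{12}$$
and $y_\pm(t)=\exp\int_0^tm_\pm(\omega s)\,ds$ solve (2). Define
$$\lambda_\pm=\int m_\pm\,d\mu,\qquad \bar p=\int p\,d\mu,\qquad\Delta=m_+-m_- .$$
Along orbits, $\dot\Delta=-(m_-+m_++p)\Delta$. So $\{\Delta>0\}$ is invariant, and there are two cases.

*Suppose $\Delta>0$ almost everywhere.* By Birkhoff's theorem, $t^{-1}\log\Delta(\omega t)$ tends to $-(\lambda_-+\lambda_++\bar p)$. Now $\Delta\le2R$, and almost every orbit returns at arbitrarily large times to a set where $\Delta$ is bounded away from zero. Hence $\lambda_-+\lambda_+=-\bar p$, and
$$\frac1t\log\Delta(\omega t)\to0\qquad\text{for almost every }\omega. \tag{13}$$

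*Suppose $\Delta=0$ almost everywhere.* Then $\lambda_-=\lambda_+$. Put $J(t)=y_-(t)^{-2}\exp(-\int_0^tp(\omega s)\,ds)$. If $2\lambda_-+\bar p\ne0$, then for almost every $\omega$ the function $J$ decays exponentially at one end of $\mathbb R$. By reduction of order, one of
$$y_-(t)\int_t^\infty J,\qquad y_-(t)\int_{-\infty}^tJ$$
is then a positive solution not proportional to $y_-$. This contradicts $\Delta=0$. So again $\lambda_-+\lambda_+=-\bar p$.

In both cases, $\lambda_-$ is the Lyapunov exponent of $y_-$. By Liouville's formula and Oseledets' theorem, the two exponents of (2) sum to $-\bar p$. Hence they are $\lambda_-$ and $\lambda_+$.

**Step 3: the lower bound and the signs.** Let $u\in W_\omega\setminus\{x_\omega\}$ and $z=x_\omega-u$. For $t\ge L$, translation gives $\dot z(t)/z(t)\ge\rho_L(\omega t)$. Birkhoff's theorem and (11) show that, for almost every $\omega$ and all such $u$,
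$$\liminf_{t\to\infty}\frac1t\log z(t)\ge\sup_L\int\rho_L\,d\mu\ge\lambda_- . \tag{14}$$
Such a $u$ exists, and $z\le D$. Hence $\lambda_-\le0$. Time reversal replaces $(\lambda_-,\lambda_+)$ by $(-\lambda_+,-\lambda_-)$, so also $\lambda_+\ge0$.

If $\lambda_-=0$, then (3) follows from (14), (10) and $z\le D$.

**Step 4: the upper bound when $\lambda_-<0$.** Now $\lambda_-<\lambda_+$, so $\Delta>0$ almost everywhere and (13) holds. Choose $\sigma\in(0,1)$ with
$$\lambda_\sigma:=(1-\sigma)\lambda_-+\sigma\lambda_+<0,$$
and set $\psi_\omega=y_-^{1-\sigma}y_+^{\sigma}$. Its logarithmic derivative is $m=(1-\sigma)m_-+\sigma m_+$. By (12),
$$\frac{\mathcal L\psi_\omega}{\psi_\omega}=m^2-(1-\sigma)m_-^2-\sigma m_+^2=-\sigma(1-\sigma)\Delta(\omega t)^2 .$$

For $\delta>0$, let $\zeta=\delta\psi_\omega$ and $a_\omega=x_\omega-\zeta$. We have $|\dot\zeta|\le R\zeta$. Wherever $\zeta\le1$, Taylor's formula gives
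$$\ddot a_\omega+F(\omega t,a_\omega,\dot a_\omega)\ \ge\ -\mathcal L\zeta-C_1\zeta^{1+\theta}
=\zeta\big[\sigma(1-\sigma)\Delta(\omega t)^2-C_1\zeta^\theta\big],$$
with $C_1$ independent of $\omega$, $t$ and $\delta$. Thus $a_\omega$ is a lower solution on $[0,\infty)$ whenever $\omega$ belongs to the Borel set
$$P=\big\{\omega:\ \delta\psi_\omega(t)\le1\ \text{ and }\ C_1(\delta\psi_\omega(t))^\theta\le\sigma(1-\sigma)\Delta(\omega t)^2\ \text{ for all }t\ge0\big\}.$$

Almost surely $t^{-1}\log\psi_\omega(t)\to\lambda_\sigma<0$. In view of (13), almost every $\omega$ belongs to $P$ once $\delta$ is small enough. Fix $\delta$ with $\mu(P)>0$.

Since $a_\omega(0)=X(\omega)-\delta$, Lemma 10 applies. For almost every $\omega$ there is $s>0$ such that
$$0\le x_\omega(s+t)-u(s+t)\le\delta\psi_{\omega s}(t)=\delta\,\frac{\psi_\omega(s+t)}{\psi_\omega(s)}\qquad(t\ge0,\ u\in W^*_\omega).$$
Hence $\limsup_{t\to\infty} t^{-1}\log z(t)\le\lambda_\sigma$. Let $\sigma\to0$ along a sequence. Together with (14) and (10), this proves (3). ∎

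## 7. Proof of Theorem 6

**(a)** We use the classical device of a quasi-periodic function with zero mean and unbounded primitive. Let $\nu=(1,\nu_2)$, where $\nu_2$ is a Liouville number, and write $\omega t=\omega+t\nu$. Choose $k_n\in\mathbb Z^2$ inductively so that $\varepsilon_n=2\pi k_n\cdot\nu>0$ and
$$4^{n^2}\varepsilon_n|k_n|^n\le2^{-n}\min(1,\varepsilon_1,\dots,\varepsilon_{n-1}).$$
Then $m(\omega)=\sum_n4^{n^2}\varepsilon_n\cos(2\pi k_n\cdot\omega)$ is $C^\infty$ on $\mathbb T^2$. With $\vartheta_n=2\pi k_n\cdot\omega$,
$$H(t):=\int_0^tm(\omega s)\,ds=\sum_n4^{n^2}\big[\sin(\vartheta_n+\varepsilon_nt)-\sin\vartheta_n\big].$$

*For almost every $\omega$, $H$ is unbounded above and below on each half-line.* To prove this, note that the set where $|\sin\vartheta_n|>1-4^{-n}$ has measure $O(2^{-n})$. By Borel–Cantelli, almost every $\omega$ avoids these sets for all large $n$. For such $n$, on each of $[0,2\pi/\varepsilon_n]$ and $[-2\pi/\varepsilon_n,0]$:

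- the $n$th term takes a value at least $4^{n^2-n}$ and a value at most $-4^{n^2-n}$;
- the earlier terms total at most $4^{(n-1)^2+1}$ in absolute value;
- the later terms total at most $2\pi$ in absolute value.

The claim follows. Fix such an $\omega$.

Put $h=\nu\cdot\nabla m+m^2+cm$. Then $y=e^H$ solves $\ddot y+c\dot y=h(\omega t)y$. Choose a smooth odd function $b$ that vanishes on $[0,1]$, is nonnegative on $[0,\infty)$, and satisfies $b(2)>2\max|h|$. Consider
$$\ddot u+c\dot u=h(\omega t)u+b(u). \tag{15}$$
The constants $-2$ and $2$ are strict lower and upper solutions.

Since $0$ is a solution and (15) is odd, $u=-x_\omega$ is a solution with $0\le u\le2$. It satisfies
$$\frac d{dt}\Big(e^{ct}y^2\,\frac d{dt}\frac uy\Big)=e^{ct}y\,b(u)\ge0 .$$
Thus $u/y$ attains its maximum on any compact interval at an endpoint. Since $y$ is unbounded on both half-lines, $u=0$. So $x_\omega=0$.

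A solution tending to zero as $t\to-\infty$ solves the linear equation near $-\infty$. There it has the form
$$y(t)\Big(c_1+c_2\int_0^te^{-cs}y(s)^{-2}\,ds\Big).$$
The integral diverges as $t\to-\infty$, because $c\ge0$ and $H$ is Lipschitz and unbounded below. As $y$ is unbounded, so is this expression, unless $c_1=c_2=0$. By uniqueness for (15), the solution is identically zero. If $c=0$, the same argument applies as $t\to+\infty$.

**(b)** Identify $\mathbb R^2$ with $\mathbb C$, and let $r$ denote the Euclidean modulus of $u$. Choose a smooth $\kappa:[0,\infty)\to\mathbb C$ with
$$\kappa=-1\ \text{ on }[0,\tfrac12],\qquad\operatorname{Im}\kappa>0\ \text{ on }(\tfrac12,1),\qquad\kappa=1\ \text{ on }[1,\infty).$$
Consider $\ddot u=\kappa(r)u$, with $T=1$. The constants $\alpha=(-1,-1)$ and $\beta=(1,1)$ are strict lower and upper solutions, and (H3) holds with a constant $\varphi$.

Along any solution,
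$$\frac d{dt}\operatorname{Im}(\bar u\dot u)=r^2\operatorname{Im}\kappa(r)\ge0.$$
So a periodic solution never enters the annulus $\frac12<r<1$. It therefore solves either $\ddot u=u$ for all times or $\ddot u=-u$ for all times. Hence the only $1$-periodic solution is $0$.

Near $0$ the system is a harmonic oscillator. Thus $0$ is stable in both time directions, and no other solution is asymptotic to it. ∎
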